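\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\noindent\emph{Proof of the claim.}}{\hfill$\diamond$\par\medskip}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\CkC}{\textsc{Connected $k$-Center}}
\newcommand{\CkD}{\textsc{Connected $k$-Diameter}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dep}{depth}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\begin{minipage}{.95\textwidth}
#1\\[2pt]\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & #2\\ \textit{Task:} & #3\end{tabular}\end{minipage}}\end{center}}

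\title{An Almost Logarithmic Lower Bound for Connected $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph whose vertices are points of a metric space. A partition of $V(G)$ is connected if each of its classes induces a connected subgraph. The \CkC\ and \CkD\ problems ask for a connected partition into at most $k$ classes that minimizes the largest radius or the largest diameter, respectively. The best known approximation ratio for these problems is $O(\log^2k)$, whereas the best known hardness factor is $\Omega(\log^*k)$. We prove that, for every sufficiently large fixed~$k$, both problems are \NP-hard to approximate within $\Omega(\log k/\log\log k)$, even if the algorithm may use any constant number of classes. Hence the optimal ratio is $(\log k)^{\Theta(1)}$ unless $\PP=\NP$. Our construction also raises the lower bound on the gap between disjoint and overlapping clusters from $\Omega(\log\log k)$ to $\Omega(\log k/\log\log k)$, and it gives a hardness factor of $\Omega(\sqrt{d/\log d})$ in $\ell_p^d$ for every~$p$. We complement these results with an $O(\log n)$-approximation algorithm for $n$-vertex graphs.
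\end{abstract}

\section{Introduction}\label{s-intro}

Many data sets describe their objects in two independent ways: a metric says how similar two objects are, and a graph says which objects are neighbours. In community detection the objects are people, the metric compares their attributes and the graph records who knows whom~\cite{Ge08}. In geodesy the objects are tide gauges, the metric compares their sea level records and the graph records geographical adjacency~\cite{Dr24}. In both cases a cluster should be small in the metric and connected in the graph.

This leads to the following model. A \emph{metric graph} $(G,\delta)$ consists of a connected graph~$G$ and a metric $\delta$ on $V(G)$, which need not be related to the edges of~$G$. The \emph{radius} of a set $C\subseteq V(G)$ is $\min_{z\in C}\max_{v\in C}\delta(z,v)$, and a vertex $z$ attaining the minimum is a \emph{centre} of~$C$. The \emph{diameter} of $C$ is $\max_{u,v\in C}\delta(u,v)$. A partition of $V(G)$ is \emph{connected} if every class induces a connected subgraph. Its \emph{size} is the number of classes, and its radius (diameter) is the largest radius (diameter) of a class. The first problem below is due to Ge et al.~\cite{Ge08}, and Drexler et al.~\cite{Dr24} studied it together with the second.

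\problemdef{\CkC}{A metric graph $(G,\delta)$ and an integer $k\geq1$.}{Find a connected partition of size at most $k$ with minimum radius.}
\problemdef{\CkD}{A metric graph $(G,\delta)$ and an integer $k\geq1$.}{Find a connected partition of size at most $k$ with minimum diameter.}

If $G$ is complete, these are the classical clustering problems, which have $2$-approximation algorithms~\cite{Go85}. The factor~$2$ can be achieved for every graph if the clusters may overlap, that is, if one asks for a \emph{connected cover} in place of a connected partition~\cite{Dr24}. So the difficulty lies in making the clusters disjoint. The next example shows the basic obstacle.

\begin{example}\label{e-star}
Let $G$ be the star with central vertex $x$ and leaves $u,u',v,v'$. Put each of $u,u'$ at distance~$2$ from each of $v,v'$, and let all other distances be~$1$. The sets $\{u,u',x\}$ and $\{v,v',x\}$ form a connected cover of diameter~$1$. In a partition only one class can pass through the cut vertex~$x$. If there are at most two classes, that class contains at least three leaves and has diameter~$2$.
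\end{example}

\subsection{Known Results}\label{s-known}

A connected partition of a vertex-coloured graph is \emph{colourful} if no class contains two vertices of the same colour. Put equally coloured vertices at distance~$2$ and all other pairs at distance~$1$. The colourful partitions are then exactly the connected partitions of diameter at most~$1$. Hence the following result of Bulteau et al.\ excludes ratios below~$2$ for \CkD, already for $k=2$.

\begin{theorem}[\cite{Bu18}]\label{t-colourful}
It is \NP-complete to decide whether a coloured graph has a colourful partition with two classes, even if the graph is subcubic, planar, bipartite and of path-width~$3$.
\end{theorem}

Drexler et al.\ obtained the best known approximation ratios. Their algorithms compute a connected cover and then turn it into a partition, and they also bounded the loss that is inherent in this step.

\begin{theorem}[\cite{Dr24}]\label{t-upper}
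\CkC\ and \CkD\ can be approximated in polynomial time within $O(\log^2k)$. For points in $\ell_p^d$ they can be approximated within a factor that is polynomial in~$d$.
\end{theorem}

\begin{theorem}[\cite{Dr24}]\label{t-oldgap}
The worst-case ratio between the minimum radius of a connected partition of size at most~$k$ and that of a connected cover of size at most~$k$ is $\Omega(\log\log k)$ and $O(\log^2k)$.
\end{theorem}

Drexler et al.\ proved constant hardness factors only. Eube and R\"oglin ruled out every constant ratio by stacking layers of satisfiability gadgets.

\begin{theorem}[\cite{ER25}]\label{t-logstar}
\CkC\ is hard to approximate within $\Omega(\log^*k)$.
\end{theorem}

Theorems~\ref{t-upper} and~\ref{t-logstar} leave the order of magnitude of the optimal ratio open. It could be $\log^*k$, as for the asymmetric $k$-center problem~\cite{Ar01,Ch05}. It could be $\log\log k$, as the examples behind Theorem~\ref{t-oldgap} suggest, or it could be a power of $\log k$. For the $k$-median objective the picture is clearer: ratio $n^{1-\varepsilon}$ is \NP-hard even when $k=2$~\cite{Eu25}.

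\subsection{Our Aims and Results}\label{s-our}

We have three aims:
\begin{enumerate}
\item to decide whether a polylogarithmic ratio is necessary for the two problems (Section~\ref{s-hard});
\item to decide whether a polynomial dependence on the dimension is necessary in $\ell_p^d$ (Section~\ref{s-hard}); and
\item to improve on Theorem~\ref{t-upper} when $k$ is large (Section~\ref{s-alg}).
\end{enumerate}

First, we prove that \CkC\ is \NP-hard to approximate within
\[
\left(\tfrac12-o(1)\right)\frac{\log k}{\log\log k},
\]
and \CkD\ within half of this factor (Theorem~\ref{t-main} and Corollary~\ref{c-main}). So, unless $\PP=\NP$, the optimal ratio for both problems is $(\log k)^{\Theta(1)}$. We do not determine the exponent, which lies between $1$ and~$2$. The bound holds for each large fixed~$k$, and it survives if the algorithm may use any constant number of classes. The same construction improves the lower bound in Theorem~\ref{t-oldgap} to $\Omega(\log k/\log\log k)$ (Corollary~\ref{c-gap}).

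Second, we prove a hardness factor of $\Omega(\sqrt{d/\log d})$ in $\ell_p^d$ for every $p\in[1,\infty]$, and in particular in Euclidean space (Theorem~\ref{t-norm}). So the optimal ratio in these spaces is $d^{\Theta(1)}$.

Third, we give an $O(\log n)$-approximation algorithm for both problems (Theorem~\ref{t-alg}). It beats Theorem~\ref{t-upper} whenever $\log k=\omega(\sqrt{\log n})$.

Our reduction starts from the idea that Bulteau et al.~\cite{Bu18} used to prove Theorem~\ref{t-colourful}. They attach vertices to the rest of the graph only through the variables of a not-all-equal clause. If the clause is satisfied, both classes can reach these vertices. If not, the variables act together like the cut vertex of Example~\ref{e-star}, and only one class gets through. We use this with $k$ classes, replacing the clauses by the edges of a hypergraph from a hardness result of Guruswami and Lee~\cite{GL18}. As in~\cite{Dr24,ER25}, we place such bottlenecks in consecutive layers.

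What is new is the way in which the losses of the layers are made to add up. We take the metric from a graph of large girth, so that each class lives in a tree rooted at its centre. Behind every layer we attach one continuation for every subset of the edges that are still in use. (Offering a copy for every possible choice is familiar from Zykov's triangle-free graphs~\cite{Zy49}.) In one of these continuations, every class finds that the edge leading back towards its centre is missing, so it has to move one step further away. Each layer costs at most one edge per vertex. Thus $h$ layers only need degree and girth~$O(h)$, and $k=h^{O(h)}$ suffices.

\section{Preliminaries}\label{s-pre}

Graphs are finite, simple and undirected. We call a vertex set \emph{connected} if the subgraph it induces is connected. The \emph{girth} of a graph is the length of a shortest cycle. During our constructions we allow distinct vertices to be at distance~$0$ under~$\delta$; we remove such distances at the end.

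For a metric graph $(G,\delta)$, let $\rad_k$ and $\diam_k$ be the minimum radius and the minimum diameter of a connected partition of size at most~$k$. Let $\cov_k$ be the least $r$ such that $V(G)$ is the union of at most $k$ connected sets of radius at most~$r$. The triangle inequality gives
\begin{equation}\label{eq-rd}
\rad_k\leq\diam_k\leq2\rad_k.
\end{equation}

A \emph{hypergraph} $(X,\mathcal E)$ consists of a finite set $X$ and a non-empty family $\mathcal E$ of non-empty subsets of~$X$, its \emph{hyperedges}. It is \emph{$q$-colourable} if $X$ can be coloured with $q$ colours so that no hyperedge is monochromatic. It is \emph{rainbow $k$-colourable} if $X$ can be coloured with $k$ colours so that every hyperedge contains all $k$ colours. The next lemma is the only hardness result that our proofs rely on.

\begin{lemma}[\cite{GL18}]\label{l-rainbow}
For all fixed integers $k,q\geq2$, it is \NP-hard to distinguish hypergraphs that are rainbow $k$-colourable from hypergraphs that are not $q$-colourable.
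\end{lemma}

We also need dense graphs of large girth. These go back to Erd\H{o}s and Sachs~\cite{ES63}, and we include the standard greedy proof of the form that we use.

\begin{lemma}\label{l-girth}
Let $h\geq2$ and $k\geq(4h)^{2h}$. There is a bipartite graph with $k$ vertices on each side, maximum degree at most~$4h$, girth at least~$2h$ and at least $3hk$ edges.
\end{lemma}

\begin{proof}
Take an edge-maximal bipartite graph with sides $L$ and $R$ of size~$k$, maximum degree at most $4h$ and no cycle shorter than~$2h$. If all vertices of $L$ have degree~$4h$, we are done. Otherwise let $a\in L$ have smaller degree. Every $b\in R$ of degree less than $4h$ is within distance $2h-2$ of~$a$, since otherwise we could add the edge~$ab$. At most $\sum_{i=0}^{2h-2}(4h)^i\leq(4h)^{2h-1}\leq k/4$ vertices are that close to~$a$. So at least $3k/4$ vertices of $R$ have degree~$4h$.
\end{proof}

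\section{Hardness of Approximation}\label{s-hard}

All results of this section come from one construction, which combines a hypergraph with the following object. Let $h\geq2$ be an integer and let $\lambda,\mu>0$. An \emph{$(h,\lambda,\mu)$-frame} is a connected bipartite graph $\Gamma=(L\cup R,F)$, together with a map $\varphi$ from $V(\Gamma)$ to a metric space, such that
\begin{enumerate}[(F1)]
\item $|F|>h\,|V(\Gamma)|$;
\item $\Gamma$ has girth at least $2h$;
\item adjacent vertices of $\Gamma$ have images at distance at most $\lambda$; and
\item vertices at distance exactly $h$ in $\Gamma$ have images at distance at least $\mu$.
\end{enumerate}

\begin{lemma}\label{l-reduction}
Fix an $(h,\lambda,\mu)$-frame $(\Gamma,\varphi)$, let $k=|L|$, and fix an integer $K\geq k$. Given a hypergraph $(X,\mathcal E)$, we can construct in polynomial time a metric graph $(G,\delta)$, whose vertices are placed at points of $\varphi(V(\Gamma))$, with the following properties.
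\begin{enumerate}[(i)]
\item $\cov_k\leq\lambda$.
\item If $(X,\mathcal E)$ is rainbow $k$-colourable, then $\rad_k\leq\lambda$.
\item If $(X,\mathcal E)$ is not $K^{|R|}$-colourable, then $\rad_K\geq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\{0,\ldots,h\}$, a \emph{history} of length $t$ is a sequence
\[
\sigma=\bigl((F_1,c_1),\ldots,(F_t,c_t)\bigr)\qquad\text{with}\qquad F\supseteq F_1\supseteq\cdots\supseteq F_t\neq\emptyset,
\]
where $c_i\in\{0,\ldots,K\}$ if $i$ is odd and $c_i\in\mathcal E$ if $i$ is even. We write $F_\sigma=F_t$ and $c_\sigma=c_t$. For the empty history $\sigma_0$ we set $F_{\sigma_0}=F$. If $\tau$ arises from $\sigma$ by appending one pair, then $\tau$ is a \emph{child} of $\sigma$ and $\sigma$ is the \emph{parent} of~$\tau$. The graph $G$ has one \emph{layer} $V_\sigma$ of vertices for each history~$\sigma$.
\begin{itemize}
\item If $\sigma$ has even length, then $V_\sigma$ has a vertex $(\sigma,a)$ for every $a\in L$ that is incident with an edge of~$F_\sigma$. Its \emph{location} is~$a$.
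\item If $\sigma$ has odd length, then $V_\sigma$ has a vertex $(\sigma,b,x)$ for every $b\in R$ that is incident with an edge of $F_\sigma$ and every $x\in X$. Its location is~$b$.
\end{itemize}
For every history $\tau$ with parent $\sigma$, and every $ab\in F_\tau$ with $a\in L$ and $b\in R$, we add the following edges. Their end-vertices exist because $F_\tau\subseteq F_\sigma$.
\begin{itemize}
\item If $\tau$ has odd length, we join $(\sigma,a)$ to $(\tau,b,x)$ for every $x\in X$.
\item If $\tau$ has even length, we join $(\sigma,b,x)$ to $(\tau,a)$ for every $x$ in the hyperedge~$c_\tau$.
\end{itemize}
Write $\pi(v)$ for the location of~$v$, and let $\delta(v,w)$ be the distance between $\varphi(\pi(v))$ and $\varphi(\pi(w))$. Observe that $\pi$ maps each edge between $V_\tau$ and the layer of the parent of $\tau$ to an edge of~$F_\tau$.

There are at most $(h+1)\bigl(2^{|F|}(K+1+|\mathcal E|)\bigr)^h$ histories. As the frame and $K$ are fixed, the construction takes polynomial time. Every vertex outside $V_{\sigma_0}$ has a neighbour in the parent layer. Moreover, $V_{\sigma_0}$ and the layer of the history $((F,0))$ together form a connected set, since $\Gamma$ is connected. Hence $G$ is connected.

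\medskip\noindent
We start with~(i). For $a\in L$, let $C_a$ consist of all vertices $(\sigma,a)$ and all vertices $(\tau,b,x)$ with $ab\in F_\tau$. These $k$ sets cover $V(G)$. Every vertex of $C_a$ other than $(\sigma_0,a)$ has a neighbour in $C_a$ in the parent layer, so $C_a$ is connected. By~(F3), all of $C_a$ is within distance $\lambda$ of $(\sigma_0,a)$.

\medskip\noindent
For~(ii), suppose that $\chi:X\to L$ is a colouring in which every hyperedge contains every colour. We define classes $C'_a\subseteq C_a$. Each vertex $(\sigma,a)$ goes to~$C'_a$. A vertex $(\tau,b,x)$ goes to $C'_{\chi(x)}$ if $\chi(x)b\in F_\tau$, and otherwise to an arbitrary class $C'_a$ with $ab\in F_\tau$.

A vertex $(\tau,b,x)\in C'_a$ is adjacent to $(\sigma,a)\in C'_a$, where $\sigma$ is the parent of~$\tau$. Now take a vertex $(\tau,a)$ with $\tau\neq\sigma_0$, and again let $\sigma$ be the parent of~$\tau$. Choose $b$ with $ab\in F_\tau$, and choose $x\in c_\tau$ with $\chi(x)=a$. Then $(\sigma,b,x)$ is adjacent to $(\tau,a)$, and it lies in $C'_a$ because $ab\in F_\sigma$. So every vertex of $C'_a$ is joined to $(\sigma_0,a)$ by a path in~$C'_a$. The classes thus form a connected partition of size $k$ and radius at most~$\lambda$.

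\medskip\noindent
For~(iii), suppose that $(X,\mathcal E)$ is not $K^{|R|}$-colourable. Assume for a contradiction that $G$ has a connected partition of size at most $K$ and radius less than~$\mu$. Fix a centre $z_C$ of each class~$C$. For $v\in C$, let $\dep(v)$ be the distance in $\Gamma$ between $\pi(v)$ and $\pi(z_C)$. Let $T_C$ be the subgraph of $\Gamma$ induced by the vertices within distance $h-1$ of $\pi(z_C)$.

\begin{claim}\label{cl-tree}
For every class $C$, the graph $T_C$ is a tree and contains $\pi(C)$.
\end{claim}

\begin{claimproof}
An edge of $T_C$ outside a breadth-first search tree from $\pi(z_C)$ would close a cycle of length at most $2h-1$, contrary to~(F2). Next, $\pi$ maps edges to edges, so the depth changes by at most~$1$ along each edge of~$G[C]$. If $C$ had a vertex of depth at least~$h$, then, being connected, it would have a vertex $v$ of depth exactly~$h$. By~(F4) we would have $\delta(z_C,v)\geq\mu$, which is impossible.
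\end{claimproof}

We root $T_C$ at $\pi(z_C)$. Then $\dep(v)$ is the depth of $\pi(v)$ in $T_C$ for every $v\in C$. If this depth is positive, the \emph{return edge} of $v$ is the edge of $T_C$ from $\pi(v)$ towards the root. It depends only on the location and the class of~$v$.

For a history $\tau$, let $W_\tau$ be the union of the layers of all histories that begin with~$\tau$, including $\tau$ itself. Let $S_\tau$ be the set of vertices outside $W_\tau$ that have a neighbour in~$W_\tau$. If $\tau$ has parent~$\sigma$, then $S_\tau\subseteq V_\sigma$. Since the edge sets in a history decrease,
\begin{equation}\label{eq-project}
\text{$\pi$ maps every edge of $G$ with an end-vertex in $W_\tau$ to an edge of $F_\tau$.}
\end{equation}

\begin{claim}\label{cl-branch}
There are histories $\sigma_1,\ldots,\sigma_h$ such that, for every $t\in\{1,\ldots,h\}$,
\begin{enumerate}[(a)]
\item $\sigma_t$ is a child of $\sigma_{t-1}$ and $|F_{\sigma_t}|\geq|F|-t\,|V(\Gamma)|$;
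\item $W_{\sigma_t}$ contains none of the centres $z_C$; and
\item no vertex of $S_{\sigma_t}$ has a return edge that belongs to $F_{\sigma_t}$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Suppose that $\sigma=\sigma_{t-1}$ has been chosen. We first find a set $S\subseteq V_\sigma$ in which any two vertices with the same location belong to the same class.

If $t$ is odd, we take $S=V_\sigma$, which has at most one vertex at each location. If $t$ is even, we colour each $x\in X$ with the list of the classes of the vertices $(\sigma,b,x)$, indexed by~$b$. This uses at most $K^{|R|}$ colours, so some hyperedge $e$ is monochromatic. We take $S=\{(\sigma,b,x)\in V_\sigma : x\in e\}$.

In both cases the vertices of $S$ have at most $|V(\Gamma)|$ distinct return edges. Let $F'$ be obtained from $F_\sigma$ by deleting these edges. Then $|F'|\geq|F|-t\,|V(\Gamma)|$, which is positive by~(F1).

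If $t$ is odd, consider the $K+1$ children $\tau$ of $\sigma$ with $F_\tau=F'$. Their sets $W_\tau$ are pairwise disjoint and there are at most $K$ centres. So we can let $\sigma_t$ be one of these children that satisfies~(b). If $t$ is even, we obtain $\sigma_t$ by appending $(F',e)$ to~$\sigma$. Here (b) holds because $W_{\sigma_t}\subseteq W_{\sigma_{t-1}}$ and $t\geq2$. In both cases $S_{\sigma_t}\subseteq S$, which gives~(c).
\end{claimproof}

\begin{claim}\label{cl-drift}
For every $t\in\{0,\ldots,h\}$, all vertices of $V_{\sigma_t}$ have depth at least~$t$.
\end{claim}

\begin{claimproof}
We use induction on $t$, the case $t=0$ being trivial. Let $t\geq1$, let $w\in V_{\sigma_t}$, and let $C$ be the class of~$w$. Take a path in $G[C]$ from $w$ to~$z_C$. By~(b) it leaves~$W_{\sigma_t}$. Let $v$ be its first vertex outside~$W_{\sigma_t}$. Then $v\in S_{\sigma_t}\subseteq V_{\sigma_{t-1}}$, so $\dep(v)\geq t-1$ by induction.

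Apply $\pi$ to the part of the path between $w$ and~$v$. By Claim~\ref{cl-tree} we get a walk in the tree~$T_C$, and by~\eqref{eq-project} all its edges belong to~$F_{\sigma_t}$. By~(c) the walk avoids the return edge of~$v$, if $v$ has one. Therefore $\pi(w)$ lies in the subtree of $T_C$ rooted at~$\pi(v)$. As $v$ and $w$ are in consecutive layers, one of $\pi(v),\pi(w)$ is in $L$ and the other is in~$R$. Hence $\pi(w)\neq\pi(v)$, and so $\dep(w)\geq\dep(v)+1\geq t$.
\end{claimproof}

The layer $V_{\sigma_h}$ is non-empty because $F_{\sigma_h}$ is non-empty. Its vertices have depth at least $h$ by Claim~\ref{cl-drift} and at most $h-1$ by Claim~\ref{cl-tree}. This contradiction proves~(iii).
\end{proof}

For $k\geq8^4$, let $h(k)$ be the largest integer $h$ with $(4h)^{2h}\leq k$. Then $h(k)\geq2$ and
\[
h(k)=\left(\tfrac12+o(1)\right)\frac{\log k}{\log\log k}.
\]
Our main result is the following.

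\begin{theorem}\label{t-main}
For all fixed integers $K\geq k\geq8^4$, it is \NP-hard to distinguish metric graphs with $\rad_k\leq1$ from metric graphs with $\rad_K\geq h(k)$.
\end{theorem}

\begin{proof}
Let $h=h(k)$ and take the graph of Lemma~\ref{l-girth}. Choose a component that has an edge, and join every other component to it by one edge between opposite sides. This creates no cycle. The resulting graph $\Gamma$ is connected and bipartite, has girth at least~$2h$, and has at least $3hk>h\,|V(\Gamma)|$ edges. Let $\varphi$ be the identity map to the shortest-path metric of~$\Gamma$. Then $(\Gamma,\varphi)$ is an $(h,1,h)$-frame with $|L|=|R|=k$. The theorem follows from Lemma~\ref{l-rainbow} with $q=K^k$ and parts (ii) and~(iii) of Lemma~\ref{l-reduction}.

To remove zero distances, replace $\delta(v,w)$ by $\max\{1,\delta(v,w)\}$ for all $v\neq w$. This preserves the triangle inequality and both bounds on the radius.
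\end{proof}

In the first case of Theorem~\ref{t-main} we have $\diam_k\leq2$, and in the second $\diam_K\geq h(k)$, by~\eqref{eq-rd}. This gives:

\begin{corollary}\label{c-main}
Let $k\geq8^4$ be fixed and assume that $\PP\neq\NP$. No polynomial-time algorithm approximates \CkC\ within a factor less than $h(k)$, or \CkD\ within a factor less than $h(k)/2$. This remains true if the algorithm may return up to $K$ classes, for any constant~$K$.
\end{corollary}

As $k$ is fixed in Corollary~\ref{c-main}, allowing running time $n^{f(k)}$ for some function $f$ does not help either. The construction also has an unconditional consequence. The hypergraph with one vertex and one hyperedge is not $q$-colourable for any~$q$. Applying parts (i) and~(iii) of Lemma~\ref{l-reduction} to it, with the frame from the proof of Theorem~\ref{t-main}, strengthens Theorem~\ref{t-oldgap}.

\begin{corollary}\label{c-gap}
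For all $K\geq k\geq8^4$ there is a metric graph with $\cov_k\leq1$ and $\rad_K\geq h(k)$.
\end{corollary}

We turn to normed spaces. Here we pass to a covering graph in which every vertex records, modulo~$2$, which edges have been traversed. Covers of this kind were used in~\cite{AGS12,Os12} to embed graphs of large girth in~$\ell_1$. We then reduce the dimension with random sign vectors.

\begin{theorem}\label{t-norm}
There is a constant $\gamma>0$ with the following property. For every sufficiently large $d$ there is an integer $k$ such that, for every $p\in[1,\infty]$, \CkC\ and \CkD\ are \NP-hard to approximate within $\gamma\sqrt{d/\log d}$ for points in~$\ell_p^d$.
\end{theorem}

\begin{proof}
Let $h$ be the largest integer with $512\,h\ln(4h)<d$, so that $h=\Theta(d/\log d)$. Let $\Gamma_0$ be the graph of Lemma~\ref{l-girth} with $(4h)^{2h}$ vertices on each side, and let $F_0$ be its edge set.

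\begin{claim}\label{cl-signs}
There are vectors $s_f\in\{-1,1\}^d$, for $f\in F_0$, such that the following holds. For every path of $\Gamma_0$ with edges $f_1,\ldots,f_h$ and all $\varepsilon_1,\ldots,\varepsilon_h\in\{-1,1\}$, at least $d/8$ coordinates of $\sum_i\varepsilon_is_{f_i}$ have absolute value at least $\sqrt h/2$.
\end{claim}

\begin{claimproof}
Choose all entries of all vectors independently and uniformly. Fix a path and signs~$\varepsilon_i$. The coordinates of the sum are independent, and each of them is a sum $Y$ of $h$ independent uniform signs. As $\mathbb E[Y^2]=h$ and $\mathbb E[Y^4]\leq3h^2$, the Paley--Zygmund inequality gives $\Pr[Y^2\geq h/4]\geq(3/4)^2/3=3/16$. By Hoeffding's inequality, the probability that fewer than $d/8$ coordinates are this large is at most $e^{-2d/16^2}=e^{-d/128}$, which is less than $(4h)^{-4h}$. The number of choices for the path and the signs is at most $2(4h)^{2h}\cdot(4h)^h\cdot2^h\leq(4h)^{4h}$. The union bound finishes the proof.
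\end{claimproof}

Let $\Gamma_1$ have vertex set $V(\Gamma_0)\times\{0,1\}^{F_0}$. Join $(u,y)$ to $(u',y')$ if $uu'\in F_0$ and $y,y'$ differ in coordinate $uu'$ and nowhere else. Then $\Gamma_1$ is bipartite and has the same average degree as~$\Gamma_0$. Projection to the first coordinate maps the edges at $(u,y)$ bijectively to the edges at~$u$. So it maps non-backtracking walks to non-backtracking walks. It follows that $\Gamma_1$ has girth at least~$2h$, and that every path with $h$ edges in $\Gamma_1$ projects to a path with $h$ edges in~$\Gamma_0$.

Let $\Gamma$ be a component of $\Gamma_1$ of largest average degree. It satisfies (F1) and~(F2). Define
\[
\varphi(u,y)=\sum_{f\in F_0}y_fs_f\in\mathbb Z^d,
\]
and put $\lambda=d^{1/p}$, where $1/\infty=0$. The images of adjacent vertices differ by a vector $\pm s_f$, which has norm~$\lambda$. The images of two vertices at distance $h$ differ by a sum as in Claim~\ref{cl-signs}, which has norm at least $(d/8)^{1/p}\sqrt h/2\geq\lambda\sqrt h/16$. Hence $(\Gamma,\varphi)$ is an $(h,\lambda,\lambda\sqrt h/16)$-frame in~$\ell_p^d$.

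Let $k$ be the size of one side of~$\Gamma$. By Lemmas~\ref{l-rainbow} and~\ref{l-reduction}, it is \NP-hard to distinguish $\rad_k\leq\lambda$ from $\rad_k\geq\lambda\sqrt h/16$. We can make all points distinct by moving each of them by at most $1/4$ in the first coordinate. This changes every distance by at most $1/2\leq\lambda/2$, so the gap remains $\Omega(\sqrt h)$. By~\eqref{eq-rd}, the same holds for the diameter.
\end{proof}

\section{An Approximation Algorithm}\label{s-alg}

The graphs of Section~\ref{s-hard} have a number of vertices that is at least exponential in~$k$. This suggests measuring the ratio in terms of $n=|V(G)|$ as well. Our algorithm begins with the greedy connected cover of Drexler et al.~\cite{Dr24}. It then halves a set of active vertices repeatedly by pairing them up, a scheme known from network design~\cite{Ra94}. Two features make this work for partitions: the sets built in one round are disjoint, and later rounds may overwrite earlier ones.

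\begin{theorem}\label{t-alg}
\CkC\ and \CkD\ can be approximated within $16(\log_2n+1)$ in polynomial time.
\end{theorem}

\begin{proof}
For a number $D\geq0$, consider the following procedure. As long as some vertex $z$ is uncovered, select it, and cover the vertex set $B_z$ of the component of $G[\{v:\delta(z,v)\leq D\}]$ that contains~$z$. If $D=\diam_k$, then $B_z$ contains the whole class of $z$ in a fixed partition of minimum diameter, so at most $k$ vertices are selected. We try every value of $\delta$ and keep the smallest $D$ for which the set $Z$ of selected vertices has size at most~$k$. Then $D\leq\diam_k$.

For every vertex $v$, fix some $z\in Z$ with $v\in B_z$ and a path $P_v$ from $v$ to $z$ in~$G[B_z]$. The vertex set of $P_v$ has diameter at most~$2D$.

\begin{claim}\label{cl-round}
Given $A\subseteq V(G)$, we can find in polynomial time pairwise disjoint connected sets, called groups, whose union contains~$A$, such that every group has diameter at most $8D$ and contains a vertex of $Z$ or two vertices of~$A$.
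\end{claim}

\begin{claimproof}
We build a family of disjoint connected sets, called \emph{cores}, starting from the empty family. For each $v\in A$ that is in no core, let $Q_v$ be the longest initial part of $P_v$ that avoids all current cores. We apply the following two steps for as long as possible, updating the paths $Q_v$ after each step.
\begin{itemize}
\item If $Q_v=P_v$ for some $v$, make $V(Q_v)$ a core.
\item If $Q_v$ and $Q_w$ share a vertex for some $v\neq w$, make $V(Q_v)\cup V(Q_w)$ a core.
\end{itemize}
Each step puts a new vertex of $A$ in a core, so there are at most $|A|$ steps. Every core has diameter at most $4D$ and contains a vertex of $Z$ or two vertices of~$A$.

At the end the remaining paths $Q_v$ are pairwise disjoint, and each of them is followed on $P_v$ by a vertex of some core. We add $V(Q_v)$ to that core. The enlarged cores are the groups. They are disjoint and connected, and they cover~$A$. Every vertex of a group is within distance $2D$ of its core, so the group has diameter at most~$8D$.
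\end{claimproof}

Let $A_1=V(G)$. In round $t=1,2,\ldots$ we apply Claim~\ref{cl-round} to~$A_t$, and we choose a rooted spanning tree of each group. If the group meets~$Z$, the root is a vertex of~$Z$. Otherwise the root is arbitrary, and the roots of this second kind form~$A_{t+1}$. Then $|A_{t+1}|\leq|A_t|/2$. We stop when $A_{t+1}$ is empty, which happens after at most $\log_2n+1$ rounds.

For a vertex $v$, let $t(v)$ be the last round in which $v$ belongs to a group; it exists since $v\in A_1$. If $v$ is not the root of that group, we let $v$ \emph{point} to its parent in the spanning tree of that group. If $v$ is the root, then $v\in Z$, since otherwise $v$ would belong to $A_{t(v)+1}$ and hence to a later group.

Suppose that $v$ points to~$w$. Then either $t(w)>t(v)$, or $t(w)=t(v)$ and $w$ is closer than $v$ to the root of their common tree. So the pointers contain no cycle. They form a spanning forest of $G$ whose roots belong to~$Z$, and the trees of this forest give a connected partition of size at most~$k$.

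Follow the pointers from any vertex to its root. The steps that start at vertices $v$ with a given value $t(v)=t$ are consecutive, and all their end-vertices lie in a single group of round~$t$. Together they therefore move us by at most~$8D$. Hence the partition has radius at most $8D(\log_2n+1)$ and diameter at most $16D(\log_2n+1)$. As $D\leq\diam_k\leq2\rad_k$, both ratios follow.
\end{proof}

\section{Conclusions}\label{s-con}

Assuming $\PP\neq\NP$, the optimal approximation ratio of \CkC\ and \CkD\ lies between $\Omega(\log k/\log\log k)$ and $O(\log^2k)$. The main remaining question is the exponent: is there an $O(\log k)$-approximation algorithm? Theorem~\ref{t-alg} gives one when $n$ is polynomial in~$k$. Better frames cannot improve the order of our lower bound. Indeed, by (F1) every frame has a subgraph of minimum degree greater than~$h$, so (F2) forces $|L|\geq h^{h-2}$.

Two further questions are suggested by our proofs. First, can the ratio $O(\log n)$ of Theorem~\ref{t-alg} be lowered to a power of $\log\log n$? Our hard instances are too large to exclude this. Second, Theorem~\ref{t-colourful} holds for planar graphs, whereas the graphs of Lemma~\ref{l-reduction} contain large complete bipartite subgraphs. Do the two problems have constant-factor approximation algorithms when $G$ is planar?

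\begin{thebibliography}{99}

\bibitem{Ar01}
A.~Archer. Two $O(\log^*k)$-approximation algorithms for the asymmetric $k$-center problem. In \emph{Proc.\ IPCO}, 2001.

\bibitem{AGS12}
G.~Arzhantseva, E.~Guentner and J.~\v{S}pakula. Coarse non-amenability and coarse embeddings. \emph{Geometric and Functional Analysis} 22, 2012.

\bibitem{Bu18}
L.~Bulteau, K.\,K.~Dabrowski, G.~Fertin, M.~Johnson, D.~Paulusma and S.~Vialette. Finding a small number of colourful components. arXiv preprint, August 2018; also in \emph{Proc.\ CPM}, 2019.

\bibitem{Ch05}
J.~Chuzhoy, S.~Guha, E.~Halperin, S.~Khanna, G.~Kortsarz, R.~Krauthgamer and J.~Naor. Asymmetric $k$-center is $\log^*n$-hard to approximate. \emph{Journal of the ACM} 52, 2005.

\bibitem{Dr24}
L.~Drexler, J.~Eube, K.~Luo, D.~Reineccius, H.~R\"oglin, M.~Schmidt and J.~Wargalla. Connected $k$-center and $k$-diameter clustering. \emph{Algorithmica} 86, 2024. arXiv:2211.02176.

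\bibitem{ES63}
P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss.\ Z.\ Martin-Luther-Univ.\ Halle-Wittenberg, Math.-Natur.\ Reihe} 12, 1963.

\bibitem{Eu25}
J.~Eube, K.~Luo, D.~Reineccius, H.~R\"oglin and M.~Schmidt. Connected $k$-median with disjoint and non-disjoint clusters. arXiv:2507.02774, 2025.

\bibitem{ER25}
J.~Eube and H.~R\"oglin. New algorithms and hardness results for connected clustering. arXiv:2511.19085, 2025.

\bibitem{Ge08}
R.~Ge, M.~Ester, B.\,J.~Gao, Z.~Hu, B.~Bhattacharya and B.~Ben-Moshe. Joint cluster analysis of attribute data and relationship data: the connected $k$-center problem, algorithms and applications. \emph{ACM Transactions on Knowledge Discovery from Data} 2, 2008.

\bibitem{Go85}
T.\,F.~Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoretical Computer Science} 38, 1985.

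\bibitem{GL18}
V.~Guruswami and E.~Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. \emph{Combinatorica} 38, 2018.

\bibitem{Os12}
M.\,I.~Ostrovskii. Low-distortion embeddings of graphs with large girth. \emph{Journal of Functional Analysis} 262, 2012.

\bibitem{Ra94}
R.~Ravi. Rapid rumor ramification: approximating the minimum broadcast time. In \emph{Proc.\ FOCS}, 1994.

\bibitem{Zy49}
A.\,A.~Zykov. On some properties of linear complexes. \emph{Matematicheskii Sbornik} 24(66), 1949.

\end{thebibliography}

\end{document}
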